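\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{float}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\defn}[1]{\textbf{\emph{#1}}}
\newcommand{\ncRIP}{\mathsf{ncRIP}}
\newcommand{\cncRIP}{O(1)\mbox{-}\mathsf{ncRIP}}
\newcommand{\NEXP}{\mathsf{NEXP}}
\newcommand{\coNEXP}{\mathsf{coNEXP}}
\newcommand{\EXP}{\mathsf{EXP}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\Ptime}{\mathsf{P}}
\newcommand{\PNEXP}{\mathsf{P}^{\mathsf{NEXP}}}
\newcommand{\PNEXPc}{\mathsf{P}^{\mathsf{NEXP}[O(1)]}}
\newcommand{\half}{\tfrac12}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}

\title{Constant Utility Gap Suffices for\\ Non-Cooperative Rational Proofs}
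\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a non-cooperative rational interactive proof (ncRIP), a polynomial-time verifier pays several self-interested provers so that their equilibrium behavior reveals the answer to a decision problem. The utility gap of a protocol measures how much some prover must lose when the answer is wrong. Chen, McCauley and Singh, who introduced the model, gave protocols for $\PNEXP$ in which this loss is inverse polynomial, and stated that a constant loss confines the model to $\PNEXPc$.

We show that a constant loss suffices for all of $\PNEXP$, which is the full power of the model. The earlier characterization of constant gap is therefore false unless $\PNEXP=\PNEXPc$.

We then determine the exact class for every constant loss and every number of provers. With payments in $[-1,1]$, three provers and two rounds achieve any loss below the trivial limit of $2$. Two provers have a sharp threshold. They capture $\PNEXP$, in three rounds, for every loss below $3/2$, and exactly $\NEXP\cap\coNEXP$ for every loss in $[3/2,2)$. Finally, two provers and two rounds with constant loss capture exactly $\PNEXPc$.
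\end{abstract}

\section{Introduction}\label{sec:intro}

A client who outsources a computation can use money to keep the servers honest. Rational proofs~\cite{AM12} formalize this idea: the payments are arranged so that a prover who maximizes his income also reveals the correct answer. Such a guarantee is weak if a lie costs almost nothing. A central parameter is therefore the amount that is lost when the client is misled~\cite{AM13,GHRV14,CMS16}.

Chen, McCauley and Singh~\cite{CMS19} introduced \emph{non-cooperative rational interactive proofs} (ncRIP), in which there are several provers and each cares only about his own payment. In this paper we ask how much computational power this model must give up in return for a large loss. We show that it gives up none.

\paragraph*{Structure of the game.}
A probabilistic polynomial-time \defn{verifier} talks privately with computationally unbounded \defn{provers}. He then outputs an answer bit and pays each of them. Every payment, and also their total, lies in $[-1,1]$. The answer has to be correct under every \emph{dominant strong sequential equilibrium} of the resulting game. A protocol has \defn{utility gap} $\alpha(n)$ if, whenever the answer is wrong, some deviating prover would gain more than $1/\alpha(n)$ from a return to equilibrium play in some part of the game. We call $\lambda=1/\alpha$ the \defn{loss}. Section~\ref{sec:model} gives the definitions.

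\paragraph*{Comparison to previous work.}
The main theorems of~\cite{CMS19} state that constant, polynomial and exponential utility gaps give the classes
\[
\PNEXPc,\qquad \PNEXP,\qquad \EXP^{\mathsf{poly}\text{-}\NEXP},
\]
respectively. Here $\PNEXPc$ allows a constant number of oracle queries, and the last class allows queries of polynomial length. The last two classes are known to be equal, by the census argument of Hemachandra~\cite{Hem89} (see~\cite{Mal24}). So the substantial distinction is between constant and polynomial gap.

The protocol of~\cite{CMS19} for $\PNEXP$ uses three provers and five rounds. It checks one randomly chosen oracle answer, and its loss is inversely proportional to the number of queries. For cooperative provers, who maximize their total payment, a trade-off of this kind is inherent~\cite{CMS16}.

\subsection{Contributions and Results}

Our results are collected in Figure~\ref{fig:results}. We write $\ncRIP$ for the languages that have a protocol with no requirement on the gap, and $\alpha(n)\mbox{-}\ncRIP$ for those that have a protocol with gap $\alpha(n)$. The class $\cncRIP[p,r]$ requires a constant gap, at most $p$ provers and at most $r$ rounds. As in~\cite{CMS19}, a round carries messages in one direction only.

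\begin{figure}[H]
\centering
\fbox{\begin{minipage}{0.95\textwidth}
\begin{theorem}\label{thm:collapse}
For every function $\alpha(n)>1/2$, we have $\alpha(n)\mbox{-}\ncRIP=\ncRIP=\PNEXP$. In particular, $\cncRIP=\PNEXP$.
\end{theorem}
\begin{theorem}\label{thm:table}
For every constant $\lambda>0$, the languages that have an ncRIP protocol with at most $p$ provers and loss $\lambda$ form the following class.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ccc}
 & 0<\lambda<3/2 & 3/2\le\lambda<2 & \lambda\ge 2\\ \hline
p=1 & \PSPACE & \PSPACE & \Ptime\\
p=2 & \PNEXP & \NEXP\cap\coNEXP & \Ptime\\
p\ge3 & \PNEXP & \PNEXP & \Ptime
\end{array}
\]
\end{theorem}
\begin{theorem}\label{thm:rounds}
$\cncRIP[3,2]=\cncRIP[2,3]=\PNEXP$, while $\cncRIP[2,2]=\PNEXPc$.
\end{theorem}
\end{minipage}}
\caption{The results of this paper.}\label{fig:results}
\end{figure}

\paragraph*{The utility gap does not limit the model.}
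Theorem~\ref{thm:collapse} raises the loss for $\PNEXP$ from inverse polynomial to the largest value that the payments permit. Three provers and two rounds already give loss $2-2^{-q(n)}$, for any polynomial $q$.

This conflicts with Theorem~1 of~\cite{CMS19}, which is now seen to be equivalent to the collapse $\PNEXP=\PNEXPc$. Even the weaker collapse of $\PNEXP$ to its non-adaptive version is conjectured not to occur~\cite{Mal24}. An unconditional separation would imply $\Ptime\ne\mathsf{NP}$, since otherwise both classes equal $\EXP$. We do give an unconditional counterexample to the rounding principle behind the earlier proof, in Remark~\ref{rem:error}.

\paragraph*{Optimal numbers of provers and rounds.}
Two provers reach $\PNEXP$ with loss $3/2-2^{-q(n)}$. The constant $3/2$ is optimal unless $\NEXP=\coNEXP$, and it comes from the bound on the total payment. One prover is confined to $\PSPACE$, essentially by~\cite{AM12}, and one round is confined to $\EXP$. By Theorem~\ref{thm:rounds}, the only other case in which constant gap can fall short of $\PNEXP$ is that of two provers and two rounds. There the class stated in~\cite{CMS19} is the right one.

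\paragraph*{Techniques.}
A language in $\PNEXP$ is decided by the parity of the largest number $k^*$ that has a certain $\NEXP$ property. We ask the provers for this number. Two different sets of incentives then do two different jobs. Exponentially small rewards for proving larger numbers determine which equilibrium is dominant. Large fines and rewards for \emph{disagreeing} about the number produce the gap. A prover who announces a wrong number is either contradicted and fined, or else a second prover has passed up the reward for contradicting him. This follows the announce-and-challenge pattern of Moore and Repullo~\cite{MR88}. Most of the work lies in making the strong equilibrium of~\cite{CMS19} exist.

The gap of~\cite{CMS19} is measured by returning \emph{all} provers in a part of the game to their equilibrium strategies, and our protocols use this. Some such feature is needed. If a single prover always had a profitable deviation from a wrong profile, then every Nash equilibrium would be correct, and guessing one would place the language in $\NEXP\cap\coNEXP$.

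\paragraph*{Non-cooperative versus cooperative provers.}
Cooperative provers with constant gap capture $\PNEXPc$, and with exponential gap they capture $\EXP^{\mathsf{NP}}_{\|}$~\cite{CMS16}. The latter class equals $\PNEXP$ (see~\cite{Mal24}). Two non-cooperative provers with constant gap are therefore as powerful as any number of cooperative provers with exponential gap.

\section{Non-Cooperative Rational Interactive Proofs}\label{sec:model}

We recall the model of~\cite{CMS19}.

\paragraph*{Notation.}
Let $[K]=\{1,\dots,K\}$. A protocol has a polynomial-time verifier $V$ with private coins and polynomially many provers $P_1,P_2,\dots$. All of them know the input $x$, of length $n$. In a verifier round, $V$ sends a private message to each prover. In a prover round, each prover sends a message to $V$. The two kinds alternate, and either may come first. The number of rounds and the message lengths are polynomial. A prover's message may be restricted to a simple set, such as a range of integers or a single blank symbol.

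At the end $V$ outputs an answer bit and a payment $R_j$ for each $P_j$. Payments are binary fractions with $R_j\in[-1,1]$ and $\sum_jR_j\in[-1,1]$. Strategies are deterministic, and $u_j(s)$ is the expected payment of $P_j$ under the strategy profile $s$. For a language $L$, a profile is \defn{wrong} if, with positive probability, the answer bit misreports whether $x\in L$.

\subsection{The Extensive-Form Game}

Each verifier round is a move of Nature. Any coins needed for the final computation form one last move of Nature. In a prover round the provers move in order of their indices, without seeing each other's messages. An \defn{information set} of $P_j$ consists of all histories at which he is to move and has sent and received a given sequence of messages. Each node of Nature is an information set by itself. An information set is \defn{reachable} under $s$ if $s$ reaches it with positive probability.

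For an information set $I$, let $H_I$ be the set of histories that have a prefix in $I$. We call $H_I$ a \defn{subform}, with root $I$, if it contains every information set that it meets. Its \defn{height} is the largest number of moves from $I$ to the end of the game. The whole game is a subform.

\subsection{Solution Concept}

A profile $s$ is a \defn{strong sequential equilibrium} (SSE) if at no information set $I$ can the prover to move raise his conditional expected payment by changing his strategy from $I$ onward. If $I$ is reachable under $s$, the history in $I$ is drawn by Bayes' rule. If $I$ is unreachable, the condition must hold separately at every history of $I$. Every SSE is a Nash equilibrium: a prover cannot influence which of his first information sets is reached, and he plays a best response from each reachable one.

For a distribution $\mu$ on $I$, let $u_j(s\mid I,\mu)$ be the expected payment of $P_j$ when play follows $s$ from a random history of $I$. That history is drawn by Bayes' rule if $I$ is reachable under $s$, and from $\mu$ otherwise. We say that $s$ \defn{weakly dominates} $s'$ on a subform $H_I$ if $u_j(s\mid I,\mu)\ge u_j(s'\mid I,\mu)$ for every $\mu$ and every $P_j$ who acts in $H_I$.

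\begin{definition}[Dominant SSE]
Let $S_0$ be the set of SSEs. For $d\ge1$, let $S_d$ be the set of $s\in S_{d-1}$ that weakly dominate every $s'\in S_{d-1}$ on every subform of height $d$. An SSE is \emph{dominant} if it lies in every $S_d$.
\end{definition}

\begin{definition}[ncRIP]
A protocol is an \emph{ncRIP protocol} for $L$ if, for every input, a dominant SSE exists and no dominant SSE is wrong.
\end{definition}

\subsection{Utility Gap}

Let $(s_{-I},s^*_I)$ be the profile that follows $s^*$ inside the subform $H_I$ and $s$ outside it.

\begin{definition}[Utility gap]\label{def:gap}
An ncRIP protocol has \emph{utility gap} $\alpha(n)$, or \emph{loss} $1/\alpha(n)$, if the following holds for every input, dominant SSE $s^*$ and wrong profile $s$. There are a subform $H_I$ whose root is reachable under $s$, and a prover $P_j$ acting in $H_I$ with $s_j\ne s_j^*$, such that
\[
u_j(s_{-I},s^*_I)-u_j(s)>1/\alpha(n).
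\]
\end{definition}

We call the left-hand side the \defn{regret} of $P_j$ on $H_I$.

\paragraph*{Conventions.}
A few points are implicit in~\cite{CMS19}, and we record how we use them.
\begin{itemize}[noitemsep]
\item Our protocols satisfy Definition~\ref{def:gap} for every dominant SSE $s^*$, and the prover with large regret always deviates at a reachable information set inside $H_I$. Our upper bounds need the condition for only one $s^*$.
\item Beliefs at unreachable information sets are arbitrary in~\cite{CMS19}. We compare two profiles under the same arbitrary belief. Among our protocols only that of Lemma~\ref{lem:two} relies on this choice; see Remark~\ref{rem:variants}.
\item One may also let a protocol skip a prover or stop early. Ours do neither, and among the upper bounds only Lemma~\ref{lem:22upper} uses the fact that all plays have the same sequence of movers.
\end{itemize}

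\section{Lower Bounds: Protocols with Large Loss}\label{sec:lower}

Our protocols use two known tools. The first is a standard normal form for oracle computations (compare~\cite{Kre88,Wag90,Mal24}).

\begin{lemma}\label{lem:normal}
Let $L\in\PNEXP$. There are a language $A\in\NEXP$ and a polynomial $m\ge1$ with the following property, where $K=2^{m(n)}$. For every $x$, the set $\{k\in[K]:(x,k)\in A\}$ is nonempty, and its largest element $k^*$ is odd if and only if $x\in L$. If $L\in\PNEXPc$, then $m$ can be taken constant.
\end{lemma}

\begin{proof}
Let $M$ decide $L$. We may assume that $M$ runs in polynomial time and makes exactly $m-1$ queries, whatever answers it receives. Call $w\in\{0,1\}^{m-1}$ \emph{supported} if, when $M$ is run with answers $w$, each query answered by $1$ belongs to the oracle. This is an $\NEXP$ property. The string of true answers is supported. A lexicographically larger string is not, because at the first difference it answers $1$ to a query outside the oracle.

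Read $w$ as a binary number. Let $k(w)=2w+1$ if $M$ accepts with answers $w$, and $k(w)=2w+2$ otherwise. Take $A=\{(x,k(w)):w\text{ is supported}\}$.
\end{proof}

We call $k$ \defn{valid} if $(x,k)\in A$.

The second tool is the theorem of Feige and Lov\'asz~\cite{FL92}, which builds on~\cite{BFL91}. Every language in $\NEXP$ has a two-prover proof system (MIP) of the following form. A polynomial-time verifier sends random questions $a$ and $b$ to the two provers, receives answers $y$ and $z$, and accepts or rejects. On a member of the language, some pair of answer functions, which we call \defn{honest}, is accepted for all coin tosses. On a non-member, every pair is accepted with probability at most $\eta$. By padding, $\eta$ can be $2^{-e(n)}$ for any polynomial $e$.

We make two harmless changes to this system. Each prover gets an extra answer $\bot$, which always causes rejection. Each question also gets an independent random bit, which the verifier ignores. Because of this bit, an information set at which $a$ is answered will never be the root of a subform: the information sets at which $b$ is answered afterwards also contain histories in which the bit of $a$ is flipped. ``The MIP for $k$'' means this system for $A$ on input $(x,k)$.

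\paragraph*{Three provers and two rounds.}
Our first protocol is in Figure~\ref{fig:three}. Most of the time the provers just announce numbers, and they are paid according to who agrees with whom. A rare audit decides which agreement is dominant.

\begin{figure}[H]
\centering
\fbox{\begin{minipage}{0.95\textwidth}
Let $\delta=2^{-q(n)-2}$, and let the MIP have error $\eta<1/K$.
\begin{enumerate}[leftmargin=18pt,itemsep=2pt]
\item With probability $1-\delta$, $V$ chooses \emph{echo mode} and sends a blank to each prover. Otherwise he chooses \emph{audit mode}. He draws a uniform $t\in[K]$ and questions $(a,b)$ of the MIP for $t$, and sends a blank to $P_1$, $(t,a)$ to $P_2$, and $(t,b)$ to $P_3$.
\item $P_1$ sends $k_1\in[K]$. In echo mode $P_2$ and $P_3$ send $k_2,k_3\in[K]$, and in audit mode they answer their questions. $V$ outputs $k_1\bmod 2$.
\end{enumerate}
In echo mode the payments are
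\[
(R_1,R_2,R_3)=\begin{cases}
(1,-1,0)&\text{if }k_2=k_1,\\
(-1,1,0)&\text{if }k_2\ne k_1\text{ and }k_2=k_3,\\
(-1,-1,1)&\text{if }k_2\ne k_1\text{ and }k_2\ne k_3.
\end{cases}
\]
In audit mode $R_2=R_3=0$. Also $R_1=k_1/K$ if $t=k_1$ and the MIP accepts, and $R_1=0$ otherwise.
\end{minipage}}
\caption{A three-prover two-round protocol for $\PNEXP$.}\label{fig:three}
\end{figure}

\begin{lemma}\label{lem:three}
For every polynomial $q\ge1$, every $L\in\PNEXP$ has an ncRIP protocol with three provers, two rounds and loss $2-2^{-q(n)}$.
\end{lemma}

\begin{proof}
We use Figure~\ref{fig:three}. The payments and their total lie in $[-1,1]$. Every information set is reachable under every profile. The prover $P_1$ has only one information set, so a profile determines $k_1$, $k_2$ and $k_3$.

\step{Equilibria.}
We claim that the SSEs are exactly the profiles with $k_1=k_2=k_3$. If $P_1$ matches $k_2$ he earns at least $1-\delta$, and otherwise at most $-1+2\delta$. So $k_1=k_2$ in every SSE. If $k_3$ differed from this value, $P_2$ would gain by sending $k_3$.

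Conversely, suppose the three numbers agree. Then $P_1$ is playing his best response. In echo mode $P_2$ gets $-1$ and $P_3$ gets $0$ after any unilateral change. In audit mode both always get $0$. This proves the claim.

\step{Dominance.}
A subform in which $P_1$ does not act lies within one mode. There $P_2$ and $P_3$ get the same payments in all SSEs, so no SSE is eliminated. The other subforms are the whole game and the subform rooted at the information set of $P_1$. On both, the conditional payments are the $u_j$. The values $u_2$ and $u_3$ are the same in all SSEs, so the dominant SSEs are those that maximize
\[
u_1=1-\delta+\delta\,k_1\pi/K^2,
\]
where $\pi$ is the probability that the MIP accepts given an audit with $t=k_1$. If $k_1$ is invalid, then $k_1\pi\le K\eta<1\le k^*$. If $k_1$ is valid, then $k_1\pi\le k^*$, with equality exactly when $k_1=k^*$ and $\pi=1$. Honest answers attain equality. Hence a dominant SSE exists, and every dominant SSE has $k_1=k_2=k_3=k^*$ and the correct answer.

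\step{Utility gap.}
Let $s^*$ be a dominant SSE and let $s$ be wrong, so that $k_1\ne k^*$ under $s$. If $k_2\ne k_1$, then $P_1$ has deviated, and his regret on the whole game is at least $(1-\delta)-(-1+2\delta)=2-3\delta$.

If $k_2=k_1$, then $P_2$ has deviated at his echo-mode information set $J$. The set $H_J$ is a subform, since the only other information set that it meets is the echo-mode set of $P_3$, which it contains. Under $(s_{-J},s^*_J)$ the number $k_1$ is unchanged, while $k_2=k_3=k^*\ne k_1$. The echo-mode payment of $P_2$ thus rises from $-1$ to $1$, and his regret is $2-2\delta$. Both regrets exceed $2-2^{-q(n)}$.
\end{proof}

Two more provers remove the error term.

\begin{lemma}\label{lem:five}
Every $L\in\PNEXP$ has a five-prover two-round ncRIP protocol that has utility gap $\alpha(n)$ for every function $\alpha(n)>1/2$.
\end{lemma}

\begin{proof}
Run both modes of Figure~\ref{fig:three} at once. The provers $P_1,P_2,P_3$ always receive blanks and get the echo-mode payments. The audit questions $(t,a)$ and $(t,b)$ go to $P_4$ and $P_5$. Let $R_5=0$. Let $R_4=k_1/K$ if $k_1=k_2=t$ and the MIP accepts, and $R_4=0$ otherwise. The total lies in $[-1,1]$.

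As before, the SSEs are the profiles in which $k_1=k_2=k_3$ and, in addition, $P_4$ plays a best response. They differ only in the payment of $P_4$. He acts only in subforms whose root is reached with probability one, so the dominant SSEs are those that maximize $u_4=k_1\pi/K^2$. The maximum requires $k_1=k^*$, and honest answers attain it in an SSE. In the two cases of the gap argument the regret is now exactly $2$.
\end{proof}

\paragraph*{Two provers and three rounds.}
With two provers, a challenge has to be settled by the two parties to it. The strong equilibrium condition makes this delicate. At an unreachable information set, the prover who answers last needs one answer that is optimal against every possible answer of the other. A consistency test does not provide one.

In Figure~\ref{fig:two} we therefore make the payment of $P_2$ independent of his own answer $z$. A challenge costs $P_1$ a large fine however it ends. It rewards $P_2$ if $P_1$ takes part in proving the challenge, and a small bonus makes $P_1$ take part only when the proof is sure to be accepted.

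\begin{figure}[H]
\centering
\fbox{\begin{minipage}{0.95\textwidth}
Let $\delta=2^{-q(n)-3}$, and let the MIP have error $\eta\le\delta$.
\begin{enumerate}[leftmargin=18pt,itemsep=2pt]
\item $P_1$ sends $k_1\in[K]$ and $P_2$ sends $k_2\in\{0\}\cup[K]$. There is a \emph{challenge} if $k_2>k_1$.
\item $V$ draws questions $(a,b)$ of the MIP for $\max(k_1,k_2)$. He sends $(k_1,b)$ to $P_2$. To $P_1$ he sends $(k_2,a)$ if there is a challenge, and only $a$ otherwise.
\item $P_1$ answers $y$ and $P_2$ answers $z$. $V$ outputs $k_1\bmod 2$.
\end{enumerate}
Without a challenge the payments are
\[
R_1=\begin{cases}1-\delta+\delta k_1/K&\text{if the MIP accepts},\\ -\half+3\delta&\text{otherwise},\end{cases}
\qquad
R_2=\begin{cases}-\half+2\delta&\text{if }k_2=k_1,\\ -\half+\delta&\text{if }k_2<k_1.\end{cases}
\]
With a challenge they are
\[
(R_1,R_2)=\begin{cases}
(-\half+2\delta,\ 1)&\text{if the MIP accepts},\\
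(-\half+\delta,\ -\half)&\text{if }y=\bot,\\
(-\half,\ 1)&\text{if }y\ne\bot\text{ and the MIP rejects}.
\end{cases}
\]
\end{minipage}}
\caption{A two-prover three-round protocol for $\PNEXP$.}\label{fig:two}
\end{figure}

\begin{lemma}\label{lem:two}
For every polynomial $q\ge1$, every $L\in\PNEXP$ has an ncRIP protocol with two provers, three rounds and loss $3/2-2^{-q(n)}$.
\end{lemma}

\begin{proof}
We use Figure~\ref{fig:two}. The payments and their total lie in $[-1,1]$. Let $J$ be the first-round information set of $P_2$, which contains one history for each $k_1$. By the payment rule and the soundness of the MIP, every profile $s$ satisfies
\begin{equation}\label{eq:low}
u_1(s)\le-\half+3\delta+2\eta\le-\half+5\delta\qquad\text{if $k_2>k_1$ or $k_1$ is invalid.}
\end{equation}

\step{Step 1: every SSE has $k_1=k_2$.}
If $k_2>k_1$, then $P_1$ gets at most $-\half+2\delta$. By sending $K$ he avoids the challenge and gets at least $-\half+3\delta$. If $k_2<k_1$, then $P_2$ gains by sending $k_1$. In particular, every information set that follows a challenge is unreachable under every SSE.

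\step{Step 2: play after a challenge.}
Fix $k_2>k_1$. Both provers learn both numbers, so the node of Nature that follows them is the root of a subform $G_{k_1,k_2}$. Call a pair of answer functions in this subform \emph{stable} if the answer of $P_1$ is optimal at every history at which he moves. The payment of $P_2$ never depends on $z$. So by Step~1, the SSE conditions inside $G_{k_1,k_2}$ say exactly that the pair is stable. The pair that always answers $\bot$ is stable. If $k_2$ is valid, the honest pair is stable too.

In a stable pair, an answer $y\ne\bot$ is accepted at every history at which it is given, since otherwise $\bot$ would be better there. Hence $\pi=\Pr[y\ne\bot]$ is the acceptance probability, and the expected payments in the subform are
\begin{equation}\label{eq:challenge}
-\half+\delta(1+\pi)\ \text{ for }P_1,\qquad -\half+\tfrac32\pi\ \text{ for }P_2.
\end{equation}
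Both increase with $\pi$. Call a stable pair \emph{best} if it maximizes $\pi$ among stable pairs. A best pair has $\pi=1$ if $k_2$ is valid, and $\pi\le\eta$ if it is not.

\step{Step 3: an SSE.}
Define $s^\circ$ as follows. Both provers send $k^*$. After a challenge they use a best stable pair. Without a challenge they answer honestly if $k_1$ is valid, and with $\bot$ if it is not.

We check the third round first. The prover $P_2$ is indifferent at every history. After a challenge, the answers of $P_1$ are optimal by stability. Without a challenge, $P_1$ is accepted at every history if $k_1$ is valid, and is rejected whatever he says if $k_1$ is invalid.

In the first round, $P_1$ gets at least $1-\delta$ by sending $k^*$. A smaller number is challenged and a larger one is invalid, so by~\eqref{eq:low} he cannot gain. The prover $P_2$ gets $-\half+2\delta$ by sending $k^*$. A smaller number pays less. A larger one is invalid, so by~\eqref{eq:challenge} it pays at most $-\half+\frac32\eta\le-\half+2\delta$, whatever he does in the third round. Thus $s^\circ$ is an SSE.

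\step{Step 4: dominance.}
The third-round information sets of $P_1$ are not roots of subforms, because of the random bit in $a$. Nor is a node of Nature with $k_2\le k_1$, because the next information sets of $P_1$ contain histories with each $k_2\in\{0,\dots,k_1\}$. The remaining subforms, in order of height, are the following.
\begin{enumerate}[label=(\alph*),itemsep=2pt]
\item Those rooted at third-round information sets of $P_2$, where only he acts. Without a challenge, $R_2$ is constant on such a set. After a challenge, the set is unreachable under every SSE, and $R_2$ is determined by the history in it. In both cases no SSE is eliminated.
\item The subforms $G_{k_1,k_2}$. By~\eqref{eq:challenge} and Step~3, the SSEs that survive are those that use a best pair in each of them.
\item $H_J$, and then the whole game. Their roots are reached with probability one, so the conditional payments are $u_1$ and $u_2$. By Step~1, $u_2=-\half+2\delta$ in every SSE. If $k_1$ is invalid, then $u_1$ obeys~\eqref{eq:low}. If $k_1$ is valid, then $u_1\le1-\delta+\delta k_1/K$. So $s^\circ$ maximizes $u_1$, and every maximizer has $k_1=k^*$.
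\end{enumerate}
Therefore $s^\circ$ is dominant. Moreover, every dominant SSE has $k_1=k_2=k^*$, has $u_1\ge1-\delta$, and uses best pairs after all challenges. In particular its answer is correct.

\step{Step 5: utility gap.}
Let $s^*$ be a dominant SSE and let $s$ be wrong, so that $k_1\ne k^*$ under $s$. If $k_2>k_1$ or $k_1>k^*$, then~\eqref{eq:low} applies. The prover $P_1$ has deviated, and his regret on the whole game is at least $3/2-6\delta$.

Otherwise $k_2\le k_1<k^*$. Then $P_2$ has deviated at $J$, and $u_2(s)\le-\half+2\delta$. Under $(s_{-J},s^*_J)$ he challenges $k_1$ with the valid number $k^*$. A best pair is then played, so he receives $1$. His regret on $H_J$ is at least $3/2-2\delta$. Both regrets exceed $3/2-2^{-q(n)}$.
\end{proof}

\begin{remark}\label{rem:variants}
If the bound on the total payment is dropped, we can replace every $-\half$ in Figure~\ref{fig:two} by $-1$. The same proof then gives two provers, three rounds and loss $2-2^{-q(n)}$.

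Our convention on beliefs is used only in Step~4(a), and two more rounds make it unnecessary. In them $V$ tells $P_2$ his payment, sends a blank to $P_1$, and collects a blank from each. The random bits in $a$ and $b$ ensure that the subforms in~(a) are replaced by those rooted at the last information sets of $P_2$, on each of which $R_2$ is constant.
\end{remark}

\paragraph*{Smaller classes.}
The remaining protocols match the upper bounds for restricted settings.

\begin{lemma}\label{lem:small}
Let $0<\lambda<2$ be a constant. Every language in $\NEXP\cap\coNEXP$ has a two-prover ncRIP protocol with loss $\lambda$. Every language in $\PSPACE$ has a one-prover ncRIP protocol with loss $\lambda$.
\end{lemma}

\begin{proof}
Choose $\eta>0$ with $2-2\eta>\lambda$. Let $L\in\NEXP\cap\coNEXP$. First $P_1$ sends the answer bit $c$, and $P_2$ sends a blank. Then $V$ runs, in parallel and without revealing $c$, one MIP for the claim $x\in L$ and one for the claim $x\notin L$. He pays $R_2=0$. He pays $R_1=1$ if the MIP for the claim made by $c$ accepts, and $R_1=-1$ otherwise.

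Suppose that $P_1$ sends the correct bit, and that both provers answer honestly for the true claim and with $\bot$ for the false one. This is an SSE with $u_1=1$. Indeed, $P_2$ is always indifferent, and after a wrong bit so is $P_1$. Since $P_2$ never learns $c$, the only subforms in which $P_1$ acts are the whole game and the one rooted at the first information set of $P_2$. So the dominant SSEs are the SSEs with $u_1=1$. A wrong bit gives $u_1\le-1+2\eta$, which proves both correctness and the gap.

For $L\in\PSPACE$, the prover sends $c$ and then proves his claim by a public-coin interactive proof with perfect completeness and error $\eta$~\cite{LFKN92,Sha92}. He is paid $1$ on acceptance and $-1$ on rejection. This is a one-player game of perfect information. Its SSEs are the strategies given by backward induction. They have the same value at every node, so all of them are dominant. They earn $1$, while a wrong bit earns at most $-1+2\eta$.
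\end{proof}

With two provers and two rounds we do not use an MIP. Instead, the equilibrium condition itself checks an exponentially long witness. We use the $\NEXP$-completeness of succinct 3SAT~\cite{PY86}. For each $k\in[K]$ it gives a 3-CNF formula $\Phi_k$ that is satisfiable if and only if $k$ is valid. The variables are indexed by $[N]$, where $N\ge2$ is a power of two and $\log N$ is polynomial. The clauses are nonempty and have names of polynomial length, from which $V$ can compute them.

\begin{figure}[H]
\centering
\fbox{\begin{minipage}{0.95\textwidth}
Let $\gamma=1/(4K)$, where $K$ is constant.
\begin{enumerate}[leftmargin=18pt,itemsep=2pt]
\item $V$ sends a uniform $i\in[N]$ to $P_1$ and a blank to $P_2$.
\item $P_1$ sends $k_1\in[K]$ and a bit $\beta$. $P_2$ sends $k_2\in[K]$, and may also name a clause $C$ of $\Phi_{k_2}$. $V$ outputs $k_2\bmod2$.
\end{enumerate}
If $k_1\ne k_2$, then $R_1=R_2=-\half$. Otherwise $R_2=\gamma k_2+\theta$ and $R_1=-R_2$. Here $\theta=0$ if no clause is named. If $C$ is named, then $\theta=\frac{\gamma}{4}\bigl(\frac1{2N}-\sigma\bigr)$, where $\sigma=1$ if setting variable $i$ to $\beta$ satisfies $C$, and $\sigma=0$ otherwise.
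\end{minipage}}
\caption{A two-prover two-round protocol for $\PNEXPc$.}\label{fig:22}
\end{figure}

\begin{lemma}\label{lem:22lower}
$\PNEXPc\subseteq\cncRIP[2,2]$.
\end{lemma}

\begin{proof}
We use Figure~\ref{fig:22}. All information sets are reachable under every profile, and $|\theta|\le\gamma/4$. When $k_1=k_2$, both payments exceed $-\half$. So in an SSE, $P_1$ sends $k_1=k_2$ for every $i$. His bits then form an assignment to the variables of $\Phi_{k_2}$. For a named clause, the expectation of $\theta$ is positive if this assignment violates the clause, and negative if it satisfies it.

If $P_2$ names a clause, every best response of $P_1$ satisfies it, and then $P_2$ would rather name none. So in an SSE he names none. As he cannot gain by naming one, the assignment satisfies $\Phi_{k_2}$. Conversely, agreement on a valid number, with a satisfying assignment and no named clause, is an SSE. The lowest subform is rooted at the single information set of $P_2$, and it retains exactly the SSEs with $k_2=k^*$. All of these pay $(-\gamma k^*,\gamma k^*)$, so they are the dominant SSEs.

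Let $s^*$ be one of them and let $s$ be wrong. Then $k_2\ne k^*$, so $P_2$ has deviated. We compute regrets on the whole game. If $k_2<k^*$, the regret of $P_2$ is at least $3\gamma/4$. If $k_2>k^*$ and $s_1=s_1^*$, then $P_2$ is paid $-\half$ and his regret exceeds $\half$. If $k_2>k^*$ and $s_1\ne s_1^*$, then $P_1$ has deviated and $u_1(s)\le-\gamma k_2+\gamma/4$, so his regret is at least $3\gamma/4$. The protocol therefore has loss $\gamma/2$.
\end{proof}

\section{Upper Bounds: Simulating ncRIP Protocols}\label{sec:upper}

The game tree has exponential size, so a nondeterministic exponential-time machine can guess a profile. In exponential time it can then list the subforms, compute conditional payments, and test whether the profile is an SSE (compare~\cite[Section~6]{CMS19}). For this test, fix a belief at an information set and the strategies of all provers but one. The remaining prover faces a one-player problem with perfect recall, which is solved by backward induction over his information sets. We use these facts throughout.

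\paragraph*{Arbitrary utility gap.}
The next bound agrees with the exponential-gap bound stated in~\cite{CMS19}. We give a direct proof that needs no gap and no rounding into coarse intervals. The idea is the census method of~\cite{Hem89}: a single short number certifies that exponentially many quantities are maximal at once.

\begin{lemma}\label{lem:upper}
$\ncRIP\subseteq\PNEXP$.
\end{lemma}

\begin{proof}
Consider triples $(I,j,h)$ in which $H_I$ is a subform, $P_j$ acts in it, and $h\in I$. Let $f_{I,j,h}(s)=u_j(s\mid I,\mu_h)$, where $\mu_h$ is the point mass at $h$. By linearity in the belief, $s$ weakly dominates $s'$ on $H_I$ exactly when $f_{I,j,h}(s)\ge f_{I,j,h}(s')$ for all $j$ and $h$.

Let $T$ bound the running time of $V$. Each value of $f_{I,j,h}$ is an average of at most $2^T$ multiples of $2^{-T}$. Distinct values therefore differ by at least $2^{-4T}$, and the integers $\lfloor2^{4T}(1+f_{I,j,h}(s))\rfloor$ are ordered exactly as the values are. Let $F_d(s)$ be the sum of these integers over all triples whose subform has height $d$. It has polynomially many bits.

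Every $S_d$ is nonempty, because a dominant SSE exists. A member of $S_d$ maximizes all terms of $F_d$ over $S_{d-1}$ simultaneously. Hence every maximizer of the sum over $S_{d-1}$ also maximizes each term, and $S_d$ is exactly the set of maximizers of $F_d$ in $S_{d-1}$.

So the dominant SSEs are the SSEs that maximize $(F_1,F_2,\dots)$ lexicographically. There are polynomially many heights. Writing these numbers one after another in fields of fixed width gives an integer $F(s)$ with polynomially many bits. Whether some SSE has $F(s)\ge v$ is an $\NEXP$ question, so binary search finds the maximum $v^*$. One last query asks whether some SSE has $F(s)=v^*$ and answer bit $1$.
\end{proof}

\paragraph*{Two provers with loss $3/2$.}
A regret above $3/2$ requires an expected payment below $-\half$. Since the total is at least $-1$, two provers cannot both be that poor. This gives exponential-size certificates for both answers.

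\begin{lemma}\label{lem:threshold}
If $L$ has a two-prover ncRIP protocol with loss $3/2$, then $L\in\NEXP\cap\coNEXP$.
\end{lemma}

\begin{proof}
Fix $x$ and a dominant SSE $s^*$. By Definition~\ref{def:gap}, for every wrong $s$ there are a prover $P_j$ and a subform $H_I$ with
\begin{equation}\label{eq:poor}
s_j\ne s_j^*,\qquad u_j(s)<-\half,\qquad u_j(s_{-I},s_I^*)>\half.
\end{equation}
A \emph{certificate} for a bit $c$ is one of the following objects.
\begin{enumerate}[label=(\roman*),itemsep=2pt]
\item A profile under which the answer is always $c$ and both expected payments are at least $-\half$.
\item A strategy $\sigma$ of one prover such that, for every strategy of the other prover, the answer is always $c$ and the other prover's expected payment is below $-\half$.
\end{enumerate}
Both kinds can be checked in exponential time. For~(ii), we inspect all leaves consistent with $\sigma$ and compute a best response to $\sigma$. It remains to show that the correct bit, and only that bit, has a certificate.

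A profile as in~(i) is not wrong, by~\eqref{eq:poor}. Now let $\sigma$ be as in~(ii), say for $P_1$, and put $s=(\sigma,s_2^*)$. Then $u_2(s)<-\half$, so $u_1(s)>-\half$ by the bound on the total payment. Condition~\eqref{eq:poor} fails for $P_1$ because of his payment, and for $P_2$ because he has not deviated. So $s$ is not wrong, and $c$ is correct.

Conversely, if both expected payments under $s^*$ are at least $-\half$, then $s^*$ is a certificate of kind~(i). Otherwise, say $u_2(s^*)<-\half$. Since $s^*$ is a Nash equilibrium, $u_2(s_1^*,\tau)<-\half$ for every strategy $\tau$ of $P_2$. Suppose some $s=(s_1^*,\tau)$ were wrong. Then~\eqref{eq:poor} would hold with $j=2$. But $P_1$ still plays $s_1^*$ in $(s_{-I},s_I^*)$, so this profile pays $P_2$ less than $-\half$, a contradiction. Hence $s_1^*$ is a certificate of kind~(ii) for the correct bit.
\end{proof}

\paragraph*{Degenerate cases.}
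The other boundary cases are immediate.

\begin{lemma}\label{lem:easy}
Suppose $L$ has an ncRIP protocol.
\begin{enumerate}[label=(\alph*),noitemsep]
\item If it has loss $2$, then $L\in\Ptime$.
\item If it has one prover and positive loss, then $L\in\PSPACE$.
\item If no prover round comes after a verifier round, then $L\in\EXP$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) No regret exceeds $2$, so no profile is wrong. We can run $V$ with arbitrary messages and coins.

(b) A strategy that maximizes the expected payment has no positive regret, so it is not wrong. The moves of such a strategy can be computed in polynomial space, as in~\cite{AM12}.

(c) A profile has polynomial length. So we can list all profiles and compute the sets $S_d$ directly.
\end{proof}

\paragraph*{Two provers and two rounds.}
In this case rounding the payments into constantly many intervals, the method of~\cite{CMS16,CMS19}, does work.

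\begin{lemma}\label{lem:22upper}
$\cncRIP[2,2]\subseteq\PNEXPc$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:easy}, we may assume that there are two provers and that $V$ speaks first. He sends $a$ to $P_1$ and $b$ to $P_2$, and each replies. Let the loss be a rational constant $\lambda>0$, and let $s^*$ be a dominant SSE. The information sets of the provers correspond to the questions, and all are reachable under every profile.

Call $a$ \emph{isolated} if every $b$ that can occur with $a$ occurs only with $a$. The subforms in which some prover acts are those rooted at the questions $b$, those rooted at the isolated questions $a$, and the whole game. The first kind is lowest. So for every $b$, the profile $s^*$ maximizes the conditional payment of $P_2$ given $b$, over all SSEs.

Partition the first move of Nature into \emph{blocks}. Each isolated $a$ of probability above $\lambda/2$ gives one block, and all other outcomes form one more. Adding empty blocks, we have exactly $m=\lceil2/\lambda\rceil+1$ of them. An exponential-time machine can compute the blocks in a fixed order. No question occurs in two blocks, so combining the replies of different SSEs on different blocks gives an SSE. Let $w_j^B(s)$ be the contribution of block $B$ to $u_j(s)$. Then $s^*$ maximizes each $w_2^B$ over all SSEs.

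Put $\rho=\lambda/m$. For each block $B$, find the largest multiple $t_2^B$ of $\rho$ such that some SSE has $w_2^B\ge t_2^B$. Then find the largest multiple $t_1^B$ of $\rho$ such that some SSE has both $w_2^B\ge t_2^B$ and $w_1^B\ge t_1^B$. This takes a constant number of $\NEXP$ queries in all. Since $s^*$ maximizes $w_2^B$, it is a candidate in both searches. Thus $w_j^B(s^*)<t_j^B+\rho$ for $j=1,2$.

Call an SSE \emph{good} if it meets all $2m$ thresholds. Combining SSEs block by block shows that a good SSE exists. We bound the regrets under any good SSE.
\begin{itemize}[noitemsep]
\item On a subform rooted at $b$, only $P_2$ acts. He plays a best response, so his regret is at most $0$.
\item On a subform rooted at an isolated $a$ of probability at most $\lambda/2$, each regret is at most $\lambda$.
\item On a subform rooted at any other isolated $a$, each regret is below $\rho$.
\item On the whole game, each regret is below $m\rho=\lambda$.
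\end{itemize}
So no good SSE is wrong. One more query asks whether some good SSE has answer bit $1$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:collapse}--\ref{thm:rounds}]
Theorem~\ref{thm:collapse} follows from Lemmas~\ref{lem:five} and~\ref{lem:upper}. In Theorem~\ref{thm:table}, the entries $\PNEXP$ follow from Lemmas~\ref{lem:three}, \ref{lem:two} and~\ref{lem:upper}. The entries $\NEXP\cap\coNEXP$ and $\PSPACE$ follow from Lemmas~\ref{lem:small}, \ref{lem:threshold} and~\ref{lem:easy}(b). The last column follows from Lemma~\ref{lem:easy}(a), since for a language in $\Ptime$ the verifier can compute the answer himself and pay nothing. Theorem~\ref{thm:rounds} follows from Lemmas~\ref{lem:three}, \ref{lem:two}, \ref{lem:22lower}, \ref{lem:upper} and~\ref{lem:22upper}.
\end{proof}

\begin{remark}\label{rem:error}
The upper bounds in~\cite[Section~4]{CMS19} round expected payments into $O(\alpha)$ intervals. Lemma~18 there asserts that an SSE which fails the gap condition cannot have the same rounded payments as a dominant SSE. The constant-gap simulation in Lemma~20 there also sees only rounded payments.

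The protocol of Figure~\ref{fig:three} is a counterexample to this principle. Let $s$ have $k_1=k_2=k_3$ of the wrong parity. Then $s$ is a wrong SSE. Yet $P_2$ and $P_3$ receive the same payments under $s$ as under a dominant SSE $s^*$, on every subform, and both profiles have $u_1\in[1-\delta,1-\delta+\delta/K]$. For small $\delta$ the rounded payments coincide. The proof of Lemma~18 passes from a lower bound on $u_j(s_{-I},s_I^*)$ to the same bound on $u_j(s^*)$. In our example, with $j=2$ and $I=J$, these quantities are $1-\delta$ and $-(1-\delta)$.
\end{remark}

\section{Additional Related Work}\label{sec:related}

\paragraph*{Rational proofs.}
Azar and Micali~\cite{AM12} showed that one rational prover captures $\PSPACE$. Utility gaps were studied for one prover in~\cite{AM13,GHRV14} and for cooperating provers in~\cite{CMS16,CMS18}. The model, the solution concept and the notion of gap used here are those of~\cite{CMS19}, which takes subforms from Kreps and Wilson~\cite{KW82}. Provers with exactly opposed interests give refereed games, which capture $\EXP$~\cite{FK97}.

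\paragraph*{Implementation theory.}
Asking several agents to report the same fact, and treating a dissenter specially, goes back to Maskin~\cite{Mas99}. Moore and Repullo~\cite{MR88} use stage mechanisms in which an announcement can be challenged and a challenged agent is fined. In our setting a challenge is tested by a two-prover proof, and the payments must also keep that proof in equilibrium off the path of play.

\paragraph*{Oracle classes.}
Describing adaptive queries by a maximum, and counting positive answers, are standard methods~\cite{Kre88,Hem89,Wag90}. Malizia~\cite{Mal24} gives a systematic account at the exponential level, including the parity normal form that we use in Lemma~\ref{lem:normal}.

\begin{thebibliography}{99}\small

\bibitem{AM12} P.~D. Azar and S.~Micali. Rational proofs. In \emph{Proc.\ STOC}, 2012.

\bibitem{AM13} P.~D. Azar and S.~Micali. Super-efficient rational proofs. In \emph{Proc.\ EC}, 2013.

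\bibitem{BFL91} L.~Babai, L.~Fortnow, and C.~Lund. Non-deterministic exponential time has two-prover interactive protocols. \emph{Computational Complexity}, 1:3--40, 1991.

\bibitem{CMS16} J.~Chen, S.~McCauley, and S.~Singh. Rational proofs with multiple provers. In \emph{Proc.\ ITCS}, 2016. Full version: arXiv:1504.08361.

\bibitem{CMS18} J.~Chen, S.~McCauley, and S.~Singh. Efficient rational proofs with strong utility-gap guarantees. arXiv:1807.01389, 2018.

\bibitem{CMS19} J.~Chen, S.~McCauley, and S.~Singh. Non-cooperative rational interactive proofs. In \emph{Proc.\ ESA}, LIPIcs 144, pages 29:1--29:16, 2019. Numbering refers to the full version, arXiv:1708.00521.

\bibitem{FK97} U.~Feige and J.~Kilian. Making games short. In \emph{Proc.\ STOC}, 1997.

\bibitem{FL92} U.~Feige and L.~Lov\'asz. Two-prover one-round proof systems: their power and their problems. In \emph{Proc.\ STOC}, 1992.

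\bibitem{GHRV14} S.~Guo, P.~Hub\'a\v{c}ek, A.~Rosen, and M.~Vald. Rational arguments: single round delegation with sublinear verification. In \emph{Proc.\ ITCS}, 2014.

\bibitem{Hem89} L.~A. Hemachandra. The strong exponential hierarchy collapses. \emph{J.\ Comput.\ Syst.\ Sci.}, 39(3):299--322, 1989.

\bibitem{Kre88} M.~W. Krentel. The complexity of optimization problems. \emph{J.\ Comput.\ Syst.\ Sci.}, 36(3):490--509, 1988.

\bibitem{KW82} D.~M. Kreps and R.~Wilson. Sequential equilibria. \emph{Econometrica}, 50(4):863--894, 1982.

\bibitem{LFKN92} C.~Lund, L.~Fortnow, H.~Karloff, and N.~Nisan. Algebraic methods for interactive proof systems. \emph{J.\ ACM}, 39(4):859--868, 1992.

\bibitem{Mal24} E.~Malizia. Hausdorff reductions and the exponential hierarchies. arXiv:2402.00791, 2024.

\bibitem{Mas99} E.~Maskin. Nash equilibrium and welfare optimality. \emph{Review of Economic Studies}, 66(1):23--38, 1999.

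\bibitem{MR88} J.~Moore and R.~Repullo. Subgame perfect implementation. \emph{Econometrica}, 56(5):1191--1220, 1988.

\bibitem{PY86} C.~H. Papadimitriou and M.~Yannakakis. A note on succinct representations of graphs. \emph{Information and Control}, 71(3):181--185, 1986.

\bibitem{Sha92} A.~Shamir. IP = PSPACE. \emph{J.\ ACM}, 39(4):869--877, 1992.

\bibitem{Wag90} K.~W. Wagner. Bounded query classes. \emph{SIAM J.\ Comput.}, 19(5):833--846, 1990.

\end{thebibliography}

\end{document}
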